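# Closed Timelike Curves without Singularities: Regular Kerr–Newman Spacetimes Obeying All Energy Conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

A statement going back to Hawking says that a spacetime with closed timelike curves (CTCs) must be singular, be pathological at infinity, or violate the weak energy condition. Gutti, Kulkarni, Prasad and Suresh concluded from two modified Kerr–Newman models that it can fail locally while holding globally. We prove that it fails globally as well. Any spatially compact violation of the energy conditions in a stationary spacetime can be removed by a localized deformation that creates CTCs. Consequently the Kerr–Newman metric, with any mass, spin and charge, can be cut at any positive radius where its horizon function is positive and completed by a smooth core. The resulting spacetime is geodesically complete and obeys the null, weak, strong and dominant energy conditions everywhere. Conversely, we prove that a stationary core inside the inner horizon cannot obey the strong energy condition unless the spacetime has CTCs.

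## I. Introduction

Einstein's equations do not by themselves protect the causal order of events. Closed timelike curves (CTCs) occur in the Gödel universe [1] and in the Kerr–Newman family [2]. The first is not asymptotically flat and the second is singular, so neither describes a regular isolated system. Tipler [3] and Hawking [4] proved theorems restricting the creation of CTCs from regular initial data. Alongside these theorems stands a broader statement, attributed to Hawking in [5]: CTCs require a singularity, pathological behaviour at infinity, or a violation of the weak energy condition.

Gutti, Kulkarni, Prasad and Suresh [5] tested this statement on the non-commutative and Rastall versions of the Kerr–Newman spacetime, using a correlation index evaluated numerically on the equatorial plane. They drew two conclusions. The first is that the statement holds globally, although the weak energy condition may be satisfied on the CTCs themselves. The second is that violating energy conditions helps to eliminate CTCs. Parameter ranges without equatorial CTCs have since been found for further models [6].

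Several known constructions come close to contradicting the statement. Ori's time machine [7] and a recent variant [8] start from asymptotically flat data obeying the energy conditions, but to our knowledge they do not yield complete spacetimes. Newman [9] suggested that collapse might end in chronology violation instead of a singularity, and gave a nonsingular example with a trapped surface. Other related examples have NUT asymptotics [10] or five dimensions [11].

The work closest to ours is that of Nardmann [12]. He showed that strongly twisting the spatial directions makes the dominant and strong energy conditions hold on a prescribed compact set. The same mechanism operates in the homogeneous Som–Raychaudhuri metric [13], and we use it here. Nardmann's theorem does not give the energy conditions outside the compact set. To obtain an isolated system one must switch the twist off without violating them, and this is our main technical step.

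There is a parallel question for regular black holes. The familiar rotating models violate some energy condition [14, 15]. The strong condition is known to fail for static spherical regular black holes [16, 17]. Kerr interiors obeying the energy conditions have been proposed for stellar sources in certain parameter ranges [18].

Can a complete, asymptotically flat spacetime contain CTCs and obey all the energy conditions? Can the Kerr–Newman singularity be removed without violating any of them? If so, can the CTCs be removed too? We prove that the first two answers are yes (Theorems 1 and 2). For stationary cores inside the inner horizon, the third answer is no (Theorem 3). Thus the first conclusion of [5] does not extend beyond the models studied there, while the second becomes a theorem about the strong energy condition.

Section II sets up the formalism and gives an explicit example. Section III proves the deformation theorem, and Sec. IV treats the Kerr–Newman spacetime. We conclude in Sec. V.

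We use signature $(-+++)$ and $G=c=1$, and all fields are smooth. The energy-momentum tensor is defined by $G_{\mu\nu}=8\pi T_{\mu\nu}$.

## II. Energy conditions for stationary spacetimes

### A. The Einstein tensor

Let $S$ be a connected oriented 3-manifold. *Stationary data* on $S$ consist of a function $V>0$, a Riemannian metric $h$ and a one-form $A$. They define on $\mathbb R\times S$ the metric

$$g=-V^2(dt+A)^2+h. \tag{1}$$

Vector operations refer to $h$, which we also use to identify vectors with one-forms. Put

$$B=\operatorname{curl}A,\qquad \Omega=\tfrac12VB,\qquad j=\tfrac12V^{-2}\operatorname{curl}(V^3B).$$

An $h$-orthonormal frame $E_i$ gives the tetrad $e_0=V^{-1}\partial_t$, $e_i=E_i-A(E_i)\partial_t$. In this tetrad the Ricci tensor is [19]

$$
\begin{aligned}
R_{00}&=V^{-1}\nabla^2V+2|\Omega|^2,\qquad R_{0i}=-j_i,\\
R_{ij}&=R_{ij}(h)-V^{-1}\nabla_i\nabla_jV+2\big(|\Omega|^2\delta_{ij}-\Omega_i\Omega_j\big).
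\end{aligned}\tag{2}
$$

The matrix of tetrad components of the Einstein tensor is therefore

$$\mathsf G=\mathsf G_{\rm st}+\mathsf W(\Omega)+\mathsf P(j), \tag{3}$$

where $\mathsf G_{\rm st}$ belongs to the static metric $-V^2dt^2+h$, and

$$
\mathsf W(\Omega)=\begin{pmatrix}3|\Omega|^2&0\\0&|\Omega|^2\delta_{ik}-2\Omega_i\Omega_k\end{pmatrix},\qquad
\mathsf P(j)=-\begin{pmatrix}0&j_k\\ j_i&0\end{pmatrix}.
$$

Let $\eta=\operatorname{diag}(-1,1,1,1)$. We call a symmetric matrix $\mathsf Y$ *admissible* if

$$\mathsf Y(v,v')\ge0,\qquad \mathsf Y(v,v)-\tfrac12(\operatorname{tr}_\eta\mathsf Y)\,\eta(v,v)\ge0 \tag{4}$$

for all $v=(1,\mathbf v)$ and $v'=(1,\mathbf v')$ with $|\mathbf v|,|\mathbf v'|\le1$. These are the dominant and strong energy conditions, and they imply the weak and null ones. The matrix is *strictly admissible* if both inequalities are always strict, which is an open condition. A metric is admissible at a point if $\mathsf G$ is admissible there. Sums of admissible matrices are admissible, and strictly so if one summand is.

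The dust matrix $\mathsf D=\operatorname{diag}(1,0,0,0)$ is strictly admissible. For $\mathsf W(\Omega)+\mathsf P(j)$, both expressions in (4) are at least $2(|\Omega|^2-|j|)$. Hence

$$|j|<|\Omega|^2\quad\Longrightarrow\quad \mathsf W(\Omega)+\mathsf P(j)\ \text{is strictly admissible}. \tag{5}$$

In particular, $\mathsf D$ and the matrices $\mathsf W(n)$ with $|n|=1$ form a compact set of strictly admissible matrices. Choose $\kappa>0$ so that they remain strictly admissible under any perturbation of Euclidean norm less than $\kappa$. Dividing an error matrix $\mathsf E$ between two summands in the ratio $x:|\Omega|^2$ gives

$$x\ge0,\quad |\mathsf E|<\kappa\,(x+|\Omega|^2)\quad\Longrightarrow\quad x\mathsf D+\mathsf W(\Omega)+\mathsf E\ \text{is strictly admissible}. \tag{6}$$

### B. Geodesics and CTCs

Along a geodesic $\gamma=(t,x)$ of (1), the quantities $\mathcal E=-g(\partial_t,\dot\gamma)$ and $\epsilon=g(\dot\gamma,\dot\gamma)$ are constant, and

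$$|\dot x|^2=\epsilon+\mathcal E^2/V^2,\qquad \dot t=\mathcal E/V^2-A(\dot x). \tag{7}$$

Suppose that $h$ is complete and $\inf V>0$. Then $\dot\gamma$ stays in a compact subset of the tangent bundle on every bounded parameter interval, so $g$ is geodesically complete.

A curve is future timelike when $\dot t>|\dot x|/V-A(\dot x)$. Consequently, for each compact $K\subset S$ there is a constant $t_*>0$ such that

$$x,x'\in K,\quad t'-t\ge t_*\quad\Longrightarrow\quad (t',x')\in I^+(t,x). \tag{8}$$

Moreover, a loop in $S$ satisfying

$$\oint A>\oint dl/V \tag{9}$$

lifts to a future timelike curve with a net decrease of $t$. From any event one can travel to this loop, go round it sufficiently often, and return. Thus (9) implies that a CTC passes through every event.

### C. An explicit example

Take $S=\mathbb R^3$ with position vector $\mathbf x$, and put $r=|\mathbf x|$ and $u=1+r^2$. For $\lambda>0$, consider

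$$g=-\left[dt+\lambda\left(\frac{x\,dy-y\,dx}{u^{3/2}}+\frac{dz}{u^2}\right)\right]^2+dx^2+dy^2+dz^2. \tag{10}$$

Here $\mathsf G_{\rm st}=0$, and

$$
\begin{aligned}
B/\lambda&=u^{-5/2}\big[(2-r^2)\hat z+3z\mathbf x\big]+4u^{-3}\,\hat z\times\mathbf x,\\
\operatorname{curl}B/\lambda&=8u^{-4}\big[(1-2r^2)\hat z+3z\mathbf x\big]+15u^{-7/2}\,\hat z\times\mathbf x .
\end{aligned}
$$

The two terms in each line are orthogonal. The first line gives

$$
\frac{u^6|B|^2}{\lambda^2}=u(2-r^2)^2+3u(4+r^2)z^2+16(r^2-z^2)\ \ge\ u(2-r^2)^2+12r^2\ \ge\ \frac{u^3}{2}.
$$

The last inequality is equivalent to $r^2(r^4-9r^2+21)+7\ge0$, which holds because the quadratic in $r^2$ has negative discriminant.

In the second line, the squared length of the bracket is affine in $z^2\in[0,r^2]$, with end values $(1-2r^2)^2$ and $u^2$. The bracket therefore has length at most $2u$, and $|\operatorname{curl}B|\le\sqrt{16^2+15^2}\,\lambda u^{-3}<22\lambda u^{-3}$. Hence

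$$|\Omega|^2\ge\frac{\lambda^2}{8u^3},\qquad |j|<\frac{11\lambda}{u^3}.$$

By (5), the metric (10) is strictly admissible everywhere when $\lambda\ge88$. It is analytic on $\mathbb R^4$ and geodesically complete, and it differs from the Minkowski metric by $O(r^{-2})$. On the circle $z=0$, $r=1$ we have $g_{\phi\phi}=1-\lambda^2/8<0$, so this circle is a CTC.

This example already contradicts the global statement of Sec. I. We next show that the exterior geometry can be prescribed exactly.

## III. Restoring the energy conditions

We call data *axisymmetric* if they are invariant under a circle action on $S$ that is free away from its fixed set, the axis.

**Theorem 1.** *Let $(V,h,A)$ be stationary data on $S$, and let $U\subset S$ be open and nonempty. Suppose that the metric is admissible outside a compact set $K\subset U$. Then there are stationary data $(V',h',A')$, equal to the given data outside a compact subset of $U$, whose metric is admissible everywhere and has a CTC through every event. The pair $(V',h')$ can be taken arbitrarily $C^1$-close to $(V,h)$. If the given data and $U$ are axisymmetric, the new data can be taken axisymmetric.*

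By (3) and (6), a large vorticity outweighs any violation, provided its curl is small compared with its square. The difficulty lies in the layer where the added vorticity falls to zero. We make it almost curl-free there, and absorb the remaining error in a thin layer of dust.

### A. A layer of dust

Consider the deformation

$$V'=e^{\Phi}V,\qquad h'=e^{-2\Phi}h,\qquad A'=A+A_*,\qquad b=\operatorname{curl}A_*, \tag{11}$$

where $\Phi$ and $A_*$ have compact support and $|\Phi|+|d\Phi|\le1$. For the new metric we use the frame $e^\Phi E_i$. Differential operators continue to refer to $h$.

The terms containing second derivatives of $\Phi$ are $\nabla_i\nabla_j\Phi+h_{ij}\nabla^2\Phi$ in the Ricci tensor of $h'$, and $\nabla_i\nabla_j\Phi$ in the $h'$-Hessian of $V'$ divided by $V'$. By (2), they add $e^{2\Phi}\nabla^2\Phi$ times the identity matrix to the Ricci components. Reversing the trace, and substituting (11) in the definitions of $\Omega$ and $j$, we obtain

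$$
\begin{aligned}
\mathsf G'_{\rm st}&=\mathsf G_{\rm st}+2e^{2\Phi}(\nabla^2\Phi)\,\mathsf D+O(|\Phi|+|d\Phi|),\\
\Omega'_i&=\tfrac12e^{3\Phi}V(B+b)_i,\\
j'_i&=\tfrac12V^{-2}\big[\operatorname{curl}\big(e^{4\Phi}V^3(B+b)\big)\big]_i .
\end{aligned}\tag{12}
$$

On a fixed compact set, the implied constant depends only on the original data. Outside the support of $A_*$, these formulas give

$$\mathsf G'=\mathsf G+2e^{2\Phi}(\nabla^2\Phi)\,\mathsf D+O(|\Phi|+|d\Phi|). \tag{13}$$

Let $T\subset S$ be a compact domain with smooth boundary. Let $s$ be the signed distance from $\partial T$, positive inside. Fix a smooth function $F$ supported in $[-2,2]$, with $F''$ positive and nondecreasing on $(-2,-1]$ and $F''=1$ on $[-1,1]$. Integration gives $0\le F\le F'\le F''$ on $[-2,-1]$. For $L>0$ and small $w>0$, put

$$\Phi=Lw^2F(s/w). \tag{14}$$

Then $|\Phi|+|d\Phi|=O(Lw)$ and $\nabla^2\Phi=LF''+LwF'\,\nabla^2s$. If $A_*$ is supported in $\{s>-w\}$, Eq. (13) yields

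$$\mathsf G'-\mathsf G=LF''(s/w)\,\big[2e^{2\Phi}\mathsf D+O(w)\big]\qquad\text{for }-2w<s\le-w. \tag{15}$$

For fixed $L$ and sufficiently small $w$, this increment is strictly admissible. Nothing changes where $s\le-2w$. Conformal layers of a similar kind appear in Lohkamp's work on Ricci curvature [20].

### B. Localized vorticity

**Lemma.** *Let $T\subset S$ be a smoothly embedded solid torus, and let $c>0$. There are a constant $C_0$ and a loop $\Gamma\subset T$ with the following property. For all $w,N>0$ there is a one-form $A_*$, compactly supported in $\{s>-w\}$, whose curl $b$ satisfies*

$$|\operatorname{curl}b|\le c|b|^2+C_0\ \ \text{everywhere},\qquad |b|\ge N\ \ \text{where }s\ge w, \tag{16}$$

*and for which $\oint_\Gamma A_*\ge N$.*

It is essential that $C_0$ does not depend on $w$ or $N$.

*Proof.* Let $\vartheta$ and $\phi$ be the meridional and longitudinal angles on $\partial T$. Extend them to be constant along the normal geodesics, and put $\psi=s|\nabla\vartheta|$. For small $\ell<1/20$, the functions $(\psi,\vartheta,\phi)$ are coordinates on a collar $|\psi|\le5\ell$. By uniqueness of collars, after reducing $\ell$ we may identify $T$ with $D^2\times S^1$ so that $(\nu,\vartheta)$ are polar coordinates on $D^2$, $\phi$ is the angle on $S^1$, and $\nu=1-\psi$ for $0\le\psi\le5\ell$.

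On the collar define

$$\zeta=\psi+i\vartheta,\qquad X=\nabla\psi+i\nabla\vartheta,\qquad \beta=\nabla\psi\times\nabla\vartheta\ne0 .$$

On $\partial T$ the gradients of $\psi$ and $\vartheta$ are orthogonal and have equal length. For the complex bilinear product we therefore have

$$X\cdot\beta=0,\qquad X\cdot X=O(|\psi|). \tag{17}$$

For the interior of $T$ we use the one-form $\alpha=p(\nu)\,d\vartheta+q(\nu)\,d\phi$, with $p$ and $q$ chosen as follows.

- The function $p$ equals $\nu^2$ near $0$ and vanishes for $\nu\ge1-3\ell$. Its only critical point in $(0,1-3\ell)$ is $\nu=1/2$.
- The function $q$ is supported in $(1/4,3/4)$, with $q(1/2)=1$ and $q'(1/2)\ne0$.

Then $\alpha$ is smooth and $\operatorname{curl}\alpha\ne0$ for $\nu<1-3\ell$. On the collar, $\operatorname{curl}\alpha$ is parallel to $\beta$.

Given $w$, choose $0<\delta<\ell$ such that $|\psi|\le2\delta$ implies $|s|<w$. Let $\chi(\psi)$ equal $1$ on $[-\delta,4\ell]$ and have support in $(-2\delta,9\ell/2)$. For a large integer $k$, set

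$$A_*=k^{-1}\chi(\psi)\operatorname{Re}(e^{k\zeta})\,\beta+e^{5k\ell}\alpha. \tag{18}$$

Let $b_1$ be the curl of the first term. On $-\delta\le\psi\le4\ell$,

$$
\begin{aligned}
b_1&=e^{k\psi}\big(\cos k\vartheta\,\nabla\psi-\sin k\vartheta\,\nabla\vartheta\big)\times\beta+O(k^{-1}e^{k\psi}),\\
\operatorname{curl}b_1&=k\operatorname{Re}\big[e^{k\zeta}X\times(X\times\beta)\big]+O(e^{k\psi}).
\end{aligned}
$$

The leading term of $b_1$ is perpendicular to $\beta$, so the contribution of $\alpha$ cannot cancel it. Its length is at least a fixed multiple of $e^{k\psi}$, because $\nabla\psi$ and $\nabla\vartheta$ are independent on the compact collar. Also $X\times(X\times\beta)=-(X\cdot X)\beta$. By (17), for large $k$,

$$|b|\ge c_0e^{k\psi},\qquad |\operatorname{curl}b_1|\le C(1+k|\psi|)e^{k\psi}\qquad(-\delta\le\psi\le4\ell), \tag{19}$$

with $c_0,C>0$ independent of $k$ and $\delta$. Define

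$$C_0=1+\sup_{y\in\mathbb R}\big[C(1+|y|)e^y-c\,c_0^2e^{2y}\big].$$

The supremum is finite and nonnegative. We check the first inequality of (16) in three regions.

1. For $-2\delta\le\psi\le-\delta$, we have $|\operatorname{curl}b|=O(ke^{-k\delta})$ at fixed $\delta$. This is less than $1$ for large $k$.

2. For $-\delta\le\psi\le3\ell$, we have $b=b_1$. The inequality follows from (19) and the definition of $C_0$, with $y=k\psi$.

3. On the rest of $T$, we have $|\operatorname{curl}b|=O(e^{5k\ell})$. For $3\ell\le\psi\le4\ell$, Eq. (19) gives $|b|\ge c_0e^{3k\ell}$. The same bound holds for $\nu\le1-4\ell$ and large $k$, since there $|\operatorname{curl}\alpha|$ has a positive minimum and $b_1=O(e^{9k\ell/2})$. Hence $|\operatorname{curl}b|/|b|^2=O(e^{-k\ell})$, which is less than $c$ for large $k$.

These estimates also give $|b|\ge c_0e^{2k\delta}$ where $s\ge w$. Finally, on the loop $\Gamma=\{\nu=1/2,\ \vartheta=0\}$ we have $\oint_\Gamma A_*=2\pi e^{5k\ell}$. Both quantities exceed $N$ for large $k$. ∎

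### C. Proof of Theorem 1

We first treat one solid torus $T\subset U$. We claim that a deformation supported in $U$ makes the metric strictly admissible on $T$, keeps every admissible point admissible, and produces a loop satisfying (9).

Apply (11), with $\Phi$ from (14) and $A_*$ from the Lemma. By (12), on $\{s\ge-w\}$ we can write

$$\mathsf G'=2e^{2\Phi}LF''(s/w)\,\mathsf D+\mathsf W(\Omega')+\mathsf E, \tag{20}$$

where

$$|\mathsf E|\le C\big(1+|b|+|\operatorname{curl}b|\big),\qquad |b|^2\le C\big(1+|\Omega'|^2\big).$$

The constant $C$ is independent of $c$, $L$, $w$ and $N$, as long as $w$ is small and $|\Phi|+|d\Phi|\le1$.

Fix $c=\kappa/(4C^2)$, which also fixes $C_0$. From (16) and $|b|\le c|b|^2+1/(4c)$ we get

$$|\mathsf E|\le\tfrac12\kappa|\Omega'|^2+C_1, \tag{21}$$

with $C_1$ independent of $L$, $w$ and $N$. We choose the remaining parameters in the following order.

1. Take $L$ with $2\kappa e^{-2}L>C_1$. On $|s|\le w$ we have $F''=1$, so $\mathsf G'$ is strictly admissible there by (6), (20) and (21).

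2. Take $w$ so small that $\{s\ge-2w\}$ is a compact subset of $U$, that $\Phi$ is as $C^1$-small as required, and that the increment (15) is strictly admissible. Admissible points with $s\le-w$ then remain admissible.

3. Take $N$ so large that $\tfrac12\kappa|\Omega'|^2>C_1+2e^2L\max|F''|$ where $s\ge w$. There we absorb the dust term into $\mathsf E$ and apply (6) with $x=0$. Increasing $N$ further makes $\Gamma$ satisfy (9).

This proves the claim. Now cover $K$ by a finite, nonempty family of solid tori in $U$, and apply the claim to each in turn, starting each time from the data already obtained. The final metric is admissible everywhere, and the last step supplies the CTCs.

In the axisymmetric case we use tubular neighbourhoods of free orbits as the solid tori. The coordinates in the Lemma can then be chosen so that the symmetry translates $\phi$, and (14) and (18) are invariant. These tori cannot cover the axis, so we first remove the violations near it.

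Choose an invariant compact domain in $U$ with smooth boundary, containing $K$ in its interior. Apply the dust layer (14) to this domain, with $L=1$ and $A_*=0$. By (15), the metric is now admissible for $s\le-2w$ and strictly admissible for $-2w<s\le-w$.

Let $\chi_1\ge0$ be invariant, equal to $1$ on $\{s\ge-w\}$, and compactly supported in $\{s>-2w\}$. Put $\varrho^2=h(\partial_\phi,\partial_\phi)$ for the current data. Deform once more, with $A_*=0$ and

$$\Phi=L_1\chi_1\,\varepsilon^2f(\varrho^2/\varepsilon^2),$$

where $f$ has compact support and $f(y)=y$ near $0$. On the axis, $\Phi=0$, $d\Phi=0$ and $\nabla^2\Phi=4L_1\chi_1$. By (13), the Einstein matrix there increases by exactly $8L_1\chi_1\mathsf D$. For large $L_1$ it is therefore strictly admissible at every axis point in the support of $\chi_1$. The $C^1$ norm of $\Phi$ is $O(L_1\varepsilon)$ and can be made arbitrarily small.

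The points of $\operatorname{supp}\chi_1$ where the metric is not strictly admissible now form a compact set disjoint from the axis. The metric is admissible everywhere else. Covering this set by invariant solid tori completes the proof. ∎

### D. Spacetimes with exactly flat ends

Apply Theorem 1 to Minkowski space, with $U$ any ball. By Sec. II B, we obtain a geodesically complete metric on $\mathbb R^4$ that obeys all four energy conditions and has a CTC through every event. It is exactly Minkowskian outside $\mathbb R\times U$.

Next take $S=\mathbb R\times S^2$, with $V=1$, $A=0$ and

$$h=dl^2+R(l)^2(d\theta^2+\sin^2\theta\,d\phi^2),$$

where $R>0$ and $R=|l|$ for $|l|\ge1$. The axisymmetric version gives a complete wormhole with two exactly flat ends that obeys all four conditions. Each component of the axis sweeps out a totally geodesic timelike surface, so light rays along the axis pass from one end to the other.

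These examples are consistent with the positive mass theorem [21], which assumes a suitable complete spacelike hypersurface, and with topological censorship [22], which assumes global hyperbolicity. They show that geodesic completeness cannot replace those assumptions.

## IV. Regular Kerr–Newman spacetimes

The Kerr–Newman metric is

$$
g=-\frac{\Delta}{\rho^2}\big(dt-a\sin^2\theta\,d\phi\big)^2+\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2, \tag{22}
$$

with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+Q^2$. Its source is a Maxwell field, so it is admissible.

Fix $r_0>0$ with $\Delta(r_0)>0$, and let

$$\xi=\partial_t+\omega\,\partial_\phi,\qquad \omega=\frac{a}{r_0^2+a^2}.$$

At $r=r_0$ this Killing field has squared norm $-\Delta\rho^2/(r_0^2+a^2)^2<0$, even inside an ergoregion. In the coordinates $(t,r,\theta,\phi-\omega t)$, the metric therefore has the form (1) on a shell $|r-r_0|<2\delta$, for some small $\delta$. We regard this shell as part of the ball $S=\{r<r_0+2\delta\}\subset\mathbb R^3$.

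By a *regular core* we mean stationary data on $S$ that agree with the Kerr–Newman data for $r\ge r_0$. Axial symmetry is not required.

Take a connected component of $\{r\ge r_0\}$ in the maximal analytic extension of (22). Attach a copy of the core to each of its boundary cylinders, and call the resulting smooth spacetime $\mathcal M$. If $r_0$ lies inside the inner horizon $r_-$, there is one copy for each inner block. Otherwise there is a single copy.

### A. Cores that preserve the energy conditions

**Theorem 2.** *Let $M,a,Q$ be any real numbers, and let $r_0>0$ satisfy $\Delta(r_0)>0$. For every regular core, $\mathcal M$ is geodesically complete. There is an axisymmetric regular core for which $\mathcal M$ contains CTCs and obeys the null, weak, strong and dominant energy conditions everywhere.*

*Proof.* Use a radial cutoff to interpolate between the Kerr–Newman data for $r\ge r_0-\delta$ and flat data near the centre. The result is axisymmetric, and it is admissible outside a compact subset of $U=\{r<r_0\}$. Theorem 1 gives the required core.

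For completeness, consider any regular core and any geodesic defined on a bounded parameter interval. The field $\xi$ extends to a Killing field on $\mathcal M$, equal up to sign to the stationary field in each core. By (7), the geodesic has bounded $|\dot x|$ and $|\dot t|$ whenever $r\le r_0+\delta$, with the same bound in all cores. It can therefore cross the shells $r_0\le r\le r_0+\delta$ only finitely often.

Eventually it stays either in one region $r\le r_0+\delta$ or in $r>r_0$. In the first case its tangent stays in a compact set, so it extends. In the second case it extends by Carter's result [2] that a geodesic of the maximal extension is complete unless it reaches $\rho=0$. ∎

Suppose that $M\ge\sqrt{a^2+Q^2}$ and $0<r_0<r_-=M-\sqrt{M^2-a^2-Q^2}$. Then Theorem 2 gives a nonsingular black hole obeying all four conditions. Its exterior and horizons are exactly those of Kerr–Newman, and its CTCs lie behind the inner horizon. The theorem also provides regular sources for the overextreme and negative-mass metrics.

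### B. Necessity of CTCs

Inside a black hole, no choice of regular core avoids both CTCs and violation of the energy conditions.

**Theorem 3.** *Let $M\ge\sqrt{a^2+Q^2}$ and $0<r_0<r_-$. If a regular core obeys the strong energy condition, then $\mathcal M$ contains a CTC.*

We shall construct a timelike line and apply a splitting theorem, a strategy used by Chruściel and Galloway [23] to prove positivity of mass. A *timelike line* is a complete timelike geodesic that maximizes proper time between any two of its points. A *null line* is an inextendible achronal null geodesic. We use the following results.

- **(G)** In a null geodesically complete spacetime obeying the null energy condition, every null line lies in a smooth, closed, achronal, totally geodesic null hypersurface without boundary [24].
- **(N)** A timelike geodesically complete spacetime that obeys the strong energy condition and contains a timelike line is the metric product of $(\mathbb R,-dt^2)$ and a Riemannian manifold [25].
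- **(H)** If there are no CTCs and strong causality fails at a point, a null line passes through that point. This is shown in the proof of Proposition 6.4.6 of [26].

*Proof.* Suppose that $\mathcal M$ has no CTC. Let $\mathcal N$ be one inner block $r<r_-$ together with its core, with the signs of $t$ and $\phi$ chosen so that $\xi$ is future directed in the core. Translations along $\xi$ are isometries of $\mathcal N$. The cores do not alter the causal ordering of the blocks, so a causal curve that leaves $\mathcal N$ never returns.

*Step 1: $\mathcal N$ is strongly causal.* Otherwise (H) and (G) give a closed, achronal, totally geodesic null hypersurface $\mathcal H$ meeting $\mathcal N$.

If $\mathcal H$ meets $\mathbb R\times S$, its projection to $S$ is open, because $\xi$ is timelike and hence transverse to $\mathcal H$. The projection is also closed, because $\mathcal H$ is closed and, by (8) and achronality, $t$ is bounded on $\mathcal H$ over compact subsets of $S$. The projection is thus all of $S$. In every case, then, $\mathcal H$ meets the Kerr–Newman region $r_0<r<r_-$.

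Let $k$ be the null generator of $\mathcal H$ there. Since the null second fundamental form vanishes, the Riccati equation gives $R(Y,k,k,Y')=0$ for all $Y,Y'\perp k$. If $Q\ne0$, the trace $R_{\mu\nu}k^\mu k^\nu=0$ makes $k$ a principal null direction of the Maxwell field. If $Q=0$, the equation makes $k$ a principal null direction of the type D Weyl tensor. In both cases $k$ is locally proportional to one of the affinely parametrized fields

$$k_\pm=\frac{(r^2+a^2)\partial_t+a\,\partial_\phi}{\Delta}\pm\partial_r .$$

With this normalization, the expansion of $\mathcal H$ is $\nabla_\mu k_\pm^\mu=\pm2r/\rho^2\ne0$. This contradicts the fact that $\mathcal H$ is totally geodesic.

*Step 2: $\mathcal N$ is globally hyperbolic.* Put $\Pi=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. Then $g_{\phi\phi}=\Pi\sin^2\theta/\rho^2$ and $g^{tt}=-\Pi/(\rho^2\Delta)$. By Step 1, no axial circle in $r_0\le r<r_-$ is causal. Since $\Pi$ is also positive on the axis and at $r_-$, it has a positive minimum on $r_0\le r\le r_-$.

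It follows that $t$ increases along future causal curves in $r_0\le r<r_-$. Their proper time $\tau$ satisfies $d\tau^2+\rho^2dr^2/\Delta\le(\rho^2\Delta/\Pi)\,dt^2$, so

$$d\tau\le C\sqrt\Delta\,dt,\qquad |dr|\le C\Delta\,dt. \tag{23}$$

Let $t_*$ be the constant in (8) for the ball $r\le r_0$. Along a future causal curve in $\mathcal N$, the coordinate $t$ never falls more than $t_*$ below an earlier value. Indeed, it increases outside the core, and a larger fall between two points of the core would produce a CTC by (8).

Combining this with (23) and $\int^{r_-}dr/\Delta=\infty$ gives the following statement.

$(\ast)$ *For each $t_1$ and each $r_2\in[r_0,r_-)$, a single compact subset of $\mathcal N$ contains every future causal curve in $\mathcal N$ that starts at $t=0$, ends at $t\le t_1$, and meets $\{r\le r_2\}$.*

In particular, causal diamonds in $\mathcal N$ have compact closure. Together with strong causality, this implies global hyperbolicity [27].

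*Step 3: $\mathcal M$ contains a timelike line.* Fix $x$ in the core. By Step 2, a maximizing timelike geodesic $\gamma_n$ joins $(0,x)$ to $(n,x)$ in $\mathcal N$. Its length is $L_n\ge nV(x)$. It also maximizes in $\mathcal M$, because causal curves cannot leave $\mathcal N$ and return.

The middle third of $\gamma_n$ contains $\lfloor L_n/3\rfloor$ consecutive segments of unit length. Their total increase of $t$ is at most $n+2t_*$. For large $n$, one of them, $\sigma_n$, therefore increases $t$ by at most $4/V(x)$. Translate $\gamma_n$ along $\xi$ so that $\sigma_n$ starts at $t=0$.

Either $\sigma_n$ meets the core, or (23) shows that it contains a point with $\sqrt\Delta\ge V(x)/(4C)$. By $(\ast)$, all the $\sigma_n$ lie in one compact subset of $\mathcal N$.

Their initial unit tangents are bounded in an auxiliary Riemannian metric. Otherwise a rescaled subsequence would converge to a nonzero null vector whose geodesic remains in that compact set forever, which strong causality forbids [26].

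A subsequence of the tangents thus converges to a unit timelike vector. Its geodesic $\gamma$ is complete by Theorem 2. Each finite piece of $\gamma$ is a limit of pieces of the $\gamma_n$, because $\sigma_n$ lies in the middle third and $L_n\to\infty$. Lower semicontinuity of the Lorentzian distance shows that each such piece maximizes. Hence $\gamma$ is a timelike line.

By (N), $\mathcal M$ is a metric product. Its Ricci tensor therefore vanishes on a timelike vector at every point, which in (22) forces $Q=0$. The three-dimensional factor is then Ricci flat, and hence flat, in the Kerr region. This contradicts $M>0$. ∎

Regular cores without CTCs do exist whenever $\Pi>0$ for $r\ge r_0$, for example in every rotating Kerr black hole. In that case $V|A|<1$ near $r_0$. Extend $V$ and $h$ over the ball, and cut $A$ off inside the shell where this inequality holds. Then $t$ is a time function on $\mathcal N$. By Theorem 3, every such core violates the strong energy condition.

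### C. Correlation index

The index $\mathcal C$ of [5] is an average over the positions and parameters for which $g_{\phi\phi}<0$. The averaged quantity is $+1$ where a chosen energy condition holds and $-1$ where it fails.

In our axisymmetric construction, the loop $\Gamma$ is an orbit of $\partial_\phi$, and (9) says that $g_{\phi\phi}<0$ on it. The averaging region is therefore nonempty. For the metrics (10) with $\lambda\ge88$, and for the spacetimes constructed in Theorem 2, we obtain exactly

$$\mathcal C=+1$$

for each of the four energy conditions, with no singularity and no violation elsewhere.

The different behaviour of the non-commutative model comes from its form. It is given by (22) with $\Delta=r^2+a^2-2r\mu(r)$ and $\mu(0)=0$. On the equator, $g_{\phi\phi}=r^2+a^2+2a^2\mu/r$, and the energy density is $\mu'/(4\pi r^2)$ [5, 15]. A timelike equatorial circle at $r>0$ requires $\mu(r)<0$, and hence a negative density at some smaller radius. The global violation observed in [5] is thus forced by the use of a single radial mass function.

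## V. Conclusions

Closed timelike curves require neither a singularity, nor unusual asymptotics, nor a violation of any of the four standard energy conditions. The metric (10) shows this explicitly. Theorem 1 shows that the phenomenon is general, since any spatially compact stationary violation can be exchanged for CTCs without changing the exterior.

For the Kerr–Newman black hole, the singularity can be replaced by a regular core obeying all four conditions. Every regular core inside the inner horizon that obeys the strong condition leaves CTCs in the spacetime. Within this class, removing both the singularity and the CTCs requires violating the strong energy condition.

The theorems of Tipler and Hawking on the creation of time machines are unaffected. In our horizonless examples the CTCs exist at all times. In the black hole examples they lie behind the Kerr–Newman Cauchy horizon, which is hidden from the exterior and is not compactly generated.

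As in [5], the energy-momentum tensor has been read off from the geometry. We have not derived it from a particular matter model or studied its stability. Theorem 3 also leaves open whether a rotating core without CTCs can obey the weak or dominant condition alone.
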